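\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\tG}{\widetilde\Gamma}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Groups of Lie type as completions of the Goldschmidt $G_3$-amalgam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, with finitely many exceptions in each rank, which finite simple groups
of Lie type in characteristic at least $5$ are completions of the Goldschmidt
$G_3$-amalgam. All classical and exceptional types are included, twisted as well as
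untwisted. No computer calculations are needed.
\end{abstract}

\maketitle

\section{Introduction}
In 1980 Goldschmidt \cite{Gold} classified the fifteen amalgams which arise from
edge-transitive groups on finite cubic graphs. The amalgam called $G_3$ consists of
two groups $A\cong B\cong S_4$, meeting in $D\cong D_8$, with $O_2(A)\ne O_2(B)$.
A \emph{completion} is a group generated by such a pair of subgroups. The most
familiar ones are $\PSL_2(7)$ and $A_6$.

The question of which finite simple groups are completions has been studied for some
thirty years; see \cite{RV} for a survey and for the alternating groups. Parker and
Rowley \cite{PRspor} dealt with $25$ of the sporadic groups, and Dietrich
\cite{Dietrich} has recently added the Monster. Much less is known for the groups of
Lie type. The classical groups in dimension $3$ were treated in \cite{PR3}, and as far
as we know the published results on infinite families are confined to classical
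groups of small dimension. Here we treat every Lie type.

\begin{theorem}
Let $S$ be a finite simple group of Lie type of untwisted rank $\ell$ over
$\mathbb F_q$, where $q$ is a power of a prime $p\ge5$. Then $S$ is not a completion
of the $G_3$-amalgam if it is one of the following:
\begin{itemize}
\item $\PSL_2(q)$ with $\mathbb F_q\ne\mathbb F_p(\sqrt2)$;
\item $\PSp_4(q)$ or $\Omega_7(q)$;
\item $\PSp_6(q)$, $\PSp_{10}(q)$ or $\PSp_{14}(q)$ with $q\equiv\pm3\pmod 8$.
\end{itemize}
There is a constant $q_0(\ell)$, independent of $p$, such that every other $S$ with
$q\ge q_0(\ell)$ is a completion.
\end{theorem}

The cases $\PSL_2(q)\cong\Omega_3(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ belong to the
earlier work, and are included because the argument needs them. We do not compute
$q_0(\ell)$, and we leave characteristics $2$ and $3$ open.

Throughout, $K$ is an uncountable algebraically closed field of characteristic
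$p\ge5$. Modules are finite-dimensional over $K$, algebraic groups are linear and
over $K$, and $\g$, $\mathfrak h$ are the Lie algebras of $G$, $H$. The word
\emph{dense} refers to the Zariski topology.

\section{The universal completion}
Put $\Gamma=A*_DB$. A normal subgroup of $\Gamma$ which meets $A$ non-trivially
contains $O_2(A)$. The normal closure of $O_2(A)$ in $B$ is $B$, so the subgroup
contains $B$, and then also $A$. By symmetry, the completions are exactly the
non-trivial quotients of $\Gamma$. In particular $\Gamma$ is perfect.

The map $H_1(D)\to H_1(A)\oplus H_1(B)$ is an isomorphism, and $H_2(D)$, of order $2$,
maps isomorphically to each of $H_2(A)$ and $H_2(B)$. By the Mayer--Vietoris sequence,
$H_2(\Gamma)$ has order $2$. Hence the universal central extension $\tG$ of $\Gamma$
is the amalgamated product of two binary octahedral groups over $Q_{16}$. Every
projective representation of $\Gamma$ lifts uniquely to $\tG$.

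For a $\Gamma$-module $V$ define
$$e(V)=\dim V^D-\dim V^A-\dim V^B.$$
As $p\nmid24$, this is additive on exact sequences, and $e(V^*)=e(V)$. Since $V^A$ and
$V^B$ are subspaces of $V^D$ which meet in $V^\Gamma$, we have
\begin{equation}\label{pos}
e(K)=-1,\qquad e(V)\ge0\quad\text{if $V$ is simple and non-trivial.}
\end{equation}
The involutions of $A$ and $B$ are all conjugate in $\Gamma$, and so are their elements
of order $4$. If $\chi$ is the Brauer character of $V$ on $A$ and $B$, then
\begin{equation}\label{char}
24\,e(V)=\chi(1)-3\chi(2)-6\chi(4)-8\chi(3_A)-8\chi(3_B).
\end{equation}

\section{Strategy}\label{strategy}
We count the ways of attaching $B$ to $A$ inside an algebraic group, modulo the
symmetries of the two halves. For counts of this kind in finite groups see
\cite{Gold,Wilson}. If there are more ways in $G$ than any proper subgroup can account
for, then most of them generate a dense subgroup. We apply this repeatedly along
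chains of subgroups. The idea of deforming along such a chain is due to Larsen,
Lubotzky and Marion \cite{LLM1,LLM2}, who used it for triangle groups in
characteristic $0$.

Let $H$ be an algebraic group and $E$ a finite group of order prime to $p$. It is a
standard consequence of $H^1(E,\mathfrak h)=0$ that $\Hom(E,H)$ is a finite union of
open $H^\circ$-orbits, and that the centralizer of the image of $E$ has dimension
$\dim\mathfrak h^E$.

Now take $\rho\in\Hom(\Gamma,H)$, and let $C_A$, $C_B$, $C_D$ be the centralizers in
$H$ of the images of $A$, $B$, $D$. The homomorphisms whose restrictions to $A$ and to
$B$ are $H$-conjugate to those of $\rho$ form an open and closed subset of
$\Hom(\Gamma,H)$, namely the smooth variety
$$H\times^{C_D}(C_D/C_A\times C_D/C_B).$$
So the connected components of $\Hom(\Gamma,H)$ are irreducible. We call them
\emph{families}. The family $X$ of $\rho$ is obtained by conjugating $\rho|_B$ by
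$C_D^\circ$, and then conjugating the whole homomorphism by $H^\circ$. The number
$e(X)=e(\mathfrak h)$ is the same for all its members, and
\begin{equation}\label{dim}
\dim X=\dim H+e(X).
\end{equation}
The $H$-classes of families in the above subset correspond to the double cosets
\begin{equation}\label{cosets}
\pi_0(C_A)\backslash\pi_0(C_D)/\pi_0(C_B),
\end{equation}
where $\pi_0$ denotes the component group.

The same description of families holds for $\tG$. A surjection of connected reductive
groups with central kernel maps connected centralizers of finite subgroups onto
connected centralizers, so it maps families onto families. We use this to pass between
a classical group and its adjoint quotient.

Let $G$ be simple. Call a family $X\subseteq\Hom(\Gamma,G)$ \emph{primitive} if
$e(X)>0$ and $X$ has a non-empty open subset $X^\circ$, no member of which has its
image in a proper closed subgroup of positive dimension. Each member of $X^\circ$ then
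has finite or dense image. A finite group has only finitely many classes of
homomorphisms to $G$ with image in no proper parabolic subgroup
\cite{Martin,Richardson}. So for each $N$, the members of $X^\circ$ with image of order
at most $N$ lie in a closed set of dimension at most $\dim G<\dim X$. Since $K$ is
uncountable, it follows that \emph{every non-empty open subset of a primitive family
contains a homomorphism with dense image}.

Our aim is to find, for each Frobenius map $F$ of $G$, a primitive family with
$F(X)=X$.

\section{A test for primitivity}
A simple algebraic group has only finitely many classes of maximal closed subgroups of
positive dimension \cite{LS}. Every proper closed subgroup of positive dimension lies
in one of them, and by the Borel--Tits theorem each is parabolic or has reductive
identity component.

\begin{lemma}\label{limit}
Let $G$ be simple, and let $X$ be a family with $e(X)>0$ which is not primitive. Then
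there are a maximal closed subgroup $M$ of positive dimension and a family
$Y\subseteq\Hom(\Gamma,M)$ such that $G\cdot Y$ is dense in $X$ and $e(Y)\ge e(X)$.
Moreover, for every $\rho\in X$ one of the following holds.
\begin{enumerate}
\item[(a)] $\rho(\Gamma)$ lies in a proper parabolic subgroup, whose Lie algebra $\m$
satisfies $e(\g/\m)\le0$.
\item[(b)] $\rho(\Gamma)$ preserves a non-zero subalgebra $\m$ of codimension at least
$2$ in $\g$, such that $e(\g/\m)\le0$ and $\m$, $\m^*$ have the same composition
factors.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only finitely many pairs $(M,Y)$ up to conjugacy, so $G\cdot Y$ is dense in
$X$ for one of them. By \eqref{dim},
$$\dim G+e(X)\le\dim G-\dim M+\dim Y=\dim G+e(Y).$$
If $M$ is parabolic, then $G\cdot Y$ is closed because $G/M$ is complete, and (a)
follows.

Otherwise $M^\circ$ is reductive, and has codimension at least $2$. In the product of
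$X$ with a Grassmannian of $\g$, let $Z$ be the closure of the set of $G$-conjugates
of the pairs $(\sigma,\mathrm{Lie}(M))$ with $\sigma\in Y$. Then $Z$ is irreducible.
It projects onto $X$, as the Grassmannian is complete, so it contains a pair
$(\rho,\m)$. Being an invariant subalgebra is a closed condition. The eigenvalues of
elements of $A$ and $B$ on the subspace are constant on $Z$, so $e(\m)=e(Y)$.

Finally, each element of $M$ has the same characteristic polynomial on
$\mathrm{Lie}(M)$ as its inverse. Indeed its semisimple part normalizes a Borel
subgroup of $M^\circ$ and a maximal torus of that subgroup. It acts on the Lie algebra
of the torus through an integer matrix of finite order, and acts dually on the sums of
the positive and of the negative root spaces. This condition on characteristic
polynomials is closed, so it holds for $\Gamma$ acting on $\m$. The Brauer--Nesbitt
theorem completes the proof of (b).
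\end{proof}

\begin{lemma}\label{test}
Let $G$ be simple and $\rho\in\Hom(\Gamma,G)$. Suppose that the $\Gamma$-module $\g$
has no trivial composition factor, and has a simple submodule $W$ which generates $\g$
as a Lie algebra and satisfies $e(W)>0$. Then the family of $\rho$ is primitive.
\end{lemma}

\begin{proof}
A proper invariant subalgebra $\m$ meets $W$ trivially, so $e(\g/\m)\ge e(W)>0$ by
\eqref{pos}. Taking $\m=0$ gives $e(\g)>0$. Now apply Lemma~\ref{limit}.
\end{proof}

In all but one of our applications $\g$ is simple and $W$ is the $(-1)$-eigenspace of
an involution. Then $W+[W,W]$ is an ideal, so $W$ automatically generates $\g$.

\section{Passing to finite fields}
We use the following theorem of Larsen and Pink \cite[Theorem 0.5]{LP}. For each
simple root system, the adjoint Chevalley group has a representation on a lattice
$\Lambda$ with this property: if a finite subgroup $H$ of $G$ has the same invariant
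subspaces in $\Lambda\otimes K$ as $G$, then $(G^{F'})'\le H\le G^{F'}$ for some
Frobenius map $F'$. Its combination with the Lang--Weil estimate \cite{LW} is a
familiar way of proving generation results in bounded rank.

\begin{lemma}\label{finite}
Let $G$ be simple and adjoint, let $F$ be the Frobenius map of an
$\mathbb F_q$-structure on $G$, and let $X$ be a primitive family with $F(X)=X$. If
$q$ exceeds a bound depending only on the root system, then the simple group
$S=(G^F)'$ is a quotient of $\Gamma$.
\end{lemma}

\begin{proof}
All implied constants will depend only on the root system. This is legitimate because
the sets involved are defined by formulae over $\mathbb Z$ which do not depend on $p$,
so the number and degrees of their components are bounded. Put $d=\dim X$. As $X$ is
irreducible and $F$-stable, $|X^F|=q^d+O(q^{d-1/2})$.

Let $Z$ be the constructible set of members of $X$ which preserve a subspace of
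$\Lambda\otimes K$ not preserved by $G$. The stabilizer of such a subspace is a proper
closed subgroup, and has bounded order if it is finite. So $Z\cap X^\circ$ consists of
finitely many conjugacy classes, and $\dim Z<d$. Hence $Z$ contains only $O(q^{d-1})$
points of $X^F$.

For $\gamma\in\Gamma$, the coefficients of the characteristic polynomial of
$\rho(\gamma)$ on $\g$ are regular functions of $\rho$, defined over $\mathbb Z$. The
coordinate ring of $\Hom(\Gamma,G)^2$ over $\mathbb Z$ is Noetherian. So there is a
finite set of these functions, independent of $p$, such that two homomorphisms which
agree on this set agree on all of them. Now $X$ has a member over
$\overline{\mathbb F}_p$, with finite image, and also a member with dense image. These
have different composition factors on $\g$. Therefore some function $f$ in our finite
set is non-constant on $X$.

Each level set of $f$ contains $O(q^{d-1})$ points of $X^F$, and the proper subfields
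of $\mathbb F_q$ contain at most $2\sqrt q$ elements between them. So for large $q$
there is $\rho\in X^F\setminus Z$ with $\mathbb F_p(f(\rho))=\mathbb F_q$. Its image is
perfect, so lies in $S$ and equals $(G^{F'})'$ for some $F'$. Since $p\ge5$, the map
$F'$ belongs to an $\mathbb F_{q'}$-structure for some $q'$. Then
$f(\rho)\in\mathbb F_{q'}$, whence $q'\ge q$. Up to bounded factors, the orders of
$\rho(\Gamma)$ and $S$ are $(q')^{\dim G}$ and $q^{\dim G}$. Thus $\rho(\Gamma)$ has
bounded index in the simple group $S$, and equals $S$ when $q$ is large.
\end{proof}

\section{Types of modules}\label{types}
As is usual for amalgams of finite groups, we describe a module by the multiplicities
in its restrictions. The simple $D$-modules are $1$, $\varepsilon_A$, $\varepsilon_B$,
$\varepsilon_A\varepsilon_B$ and a module $\delta$ of dimension $2$, where
$\varepsilon_A$ and $\varepsilon_B$ have kernels $O_2(A)$ and $O_2(B)$. The five simple
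$A$-modules restrict to $D$ as
\begin{equation}\label{restr}
1,\qquad\varepsilon_A,\qquad1+\varepsilon_A,\qquad\delta+\varepsilon_B,\qquad
\delta+\varepsilon_A\varepsilon_B,
\end{equation}
and symmetrically for $B$. All these modules are orthogonal and can be written over
$\mathbb F_p$.

It follows that in a $\Gamma$-module $V$ the multiplicities of $1$, $\varepsilon_A$,
$\varepsilon_B$, $\varepsilon_A\varepsilon_B$, $\delta$ have the form $t$, $m$, $m$,
$l$, $m+l$. Let $x$ and $y$ be the multiplicities of the $2$-dimensional simple modules
of $A$ and $B$, so that $x,y\le\min(t,m)$. We say that $V$ has \emph{type}
$(t,m,l;x,y)$. Types are preserved by duality and by Frobenius twists. The character
values of $V$, in the order used in \eqref{char}, are
\begin{equation}\label{values}
t+4m+3l,\qquad t-l,\qquad t-2m+l,\qquad t+m-3x,\qquad t+m-3y.
\end{equation}
If $V$ is simple and non-trivial, then $e(V)=x+y-t\ge0$. In small dimensions this
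inequality leaves only the following values of $(t,m,l)$:
\begin{equation}\label{small}
\begin{array}{c|ccccc}
\dim V&3&4&5&7&8\\\hline
(t,m,l)&(0,0,1)&(0,1,0)&(1,1,0)&(0,1,1)&(1,1,1),\ (0,2,0)
\end{array}
\end{equation}

A \emph{spin module} is a $\tG$-module on which the central involution acts as $-1$.
The group $Q_{16}$ has two faithful simple modules $\alpha$, $\beta$, of dimension $2$,
on which a given element of order $8$ has traces $\pm\sqrt2$. The three faithful simple
modules of the binary octahedral group restrict to $\alpha$, $\beta$ and
$\alpha+\beta$. All these modules are symplectic. A spin module has \emph{type}
$[a,b;x,y]$ if $\alpha$, $\beta$ have multiplicities $a$, $b$, and the $4$-dimensional
modules of the two binary octahedral groups have multiplicities $x$, $y$. Twisting by
the $q$-th power map preserves the type if $\sqrt2\in\mathbb F_q$, that is, if
$q\equiv\pm1\pmod8$. Otherwise it interchanges $a$ and $b$.

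We compute $e$ from these multiplicities. A self-dual simple module which occurs $\mu$
times in $V$ and $\mu'$ times in $V'$ contributes $\mu\mu'$ invariants to
$V\otimes V'$. If it is orthogonal it contributes $\binom\mu2$ to $\Lambda^2V$ and
$\binom{\mu+1}2$ to $S^2V$, and if it is symplectic these two numbers are interchanged.
We shall need the following types $T_n$, of dimension $n$.
\begin{equation}\label{table}
\begin{array}{llcc}
n&T_n&e(\Lambda^2V)&e(S^2V)\\\hline
3&(0,0,1;0,0)&0&0\\
5&(1,1,0;1,1)&0&0\\
3l+6\quad(l\ge0)&(2,1,l;1,1)&l+1&l\\
3l+4\quad(l\ge1)&(0,1,l;0,0)&l&l-1\\
3l+5\quad(l\ge1)&(1,1,l;1,0)&l&l-1
\end{array}
\end{equation}

In $\GL_n$, $\OO_n$ or $\Sp_{2n}$, the type determines the conjugacy classes of the two
restrictions. So \eqref{cosets} counts the classes of families of a given type, as
follows.
\begin{itemize}
\item For $\Gamma$-modules in $\GL_n$ or $\Sp_{2n}$, the centralizer $C_D$ is a product
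of general linear or symplectic groups. It is connected, so there is just one family
of each type which occurs.
\item For $\Gamma$-modules in $\OO_n$, and spin modules in $\Sp_{2n}$, the centralizers
are products of orthogonal groups, one for each simple constituent. So \eqref{cosets}
is an $\mathbb F_2$-vector space, which we call the \emph{sign group}. It has a
generator for each simple module of $D$ (or $Q_{16}$) which occurs. Each simple module
of either vertex group which occurs gives a relation, namely its restriction.
\end{itemize}

\section{The groups $\PSL_2(q)$ and $\PSp_4(q)$}\label{rigid}
There are spin modules $U$ and $U'$ of types $[1,0;0,0]$ and $[0,1;0,0]$. Each is
determined by its type, since $C_D$ consists of scalars. A $\Gamma$-module of dimension
$2$ is trivial, so $U$ and $U'$ give the only non-trivial maps $\Gamma\to\PGL_2(K)$, up
to conjugacy.

Put $\mathbb F_r=\mathbb F_p(\sqrt2)$. Both modules are isomorphic to their twists by
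the $r$-th power map, so can be written over $\mathbb F_r$. The images in $\PSL_2(r)$
are perfect and contain $S_4$, so by Dickson's list of subgroups they equal
$\PSL_2(r)$. Hence $\PSL_2(q)$ is a completion if and only if $q=r$.

Write $L(i,j)=S^iU\otimes S^jU'$. This module is simple for $0\le i,j\le4$. If $r=p^2$,
then $U'$ is the Frobenius twist of $U$, and Steinberg's tensor product theorem
applies. If $r=p$, the two maps onto $\PSL_2(p)$ have different kernels, because every
automorphism of $\PSL_2(p)$ comes from $\GL_2(p)$ and $U\not\cong U'$. Then $\Gamma$
maps onto $\PSL_2(p)^2$, and again the claim follows.

The module $\Lambda^2L(4,0)\cong S^2L(3,0)$ has no trivial composition factor. Its
factors are $L(2,0)$ and $L(6,0)$ if $p\ge7$, and $L(2,0)$, $L(2,0)$, $L(1,1)$ if
$p=5$.

The modules $L(2,0)$, $L(1,1)$, $L(4,0)$ and $L(3,0)$ have types $T_3$, $(0,1,0;0,0)$,
$T_5$ and $[1,1;1,1]$ respectively. The same is true with $U$ and $U'$ interchanged.
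Counting multiplicities gives
\begin{equation}\label{pairlin}
e(V\otimes L(2,0))=m
\end{equation}
for $V$ of type $(t,m,l;x,y)$, and
\begin{equation}\label{pairspin}
\begin{gathered}
e(V\otimes U)=x+y-a,\qquad e(V\otimes U')=x+y-b,\\
e(V\otimes L(3,0))=a+b-x-y
\end{gathered}
\end{equation}
for $V$ of type $[a,b;x,y]$.

In the completion $A_6$, the elements of order $3$ in $A$ and $B$ lie in different
classes. So its two simple modules of dimension $5$ have types $(1,1,0;1,0)$ and
$(1,1,0;0,1)$. Call the first one $N$. It is orthogonal, and $\Lambda^2N$ is simple.

Now take any simple orthogonal $\Gamma$-module of dimension $5$. By \eqref{small} its
type is $(1,1,0;x,y)$ with $x+y\ge1$. The centralizer $C_D$ in $\OO_5$ is finite, so
each family is a single conjugacy class. By \eqref{restr}, the sign group is trivial if
$x+y=1$, and has order $2$ if $x=y=1$. So there are just four such modules: the two for
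$A_6$, together with $L(4,0)$ and $L(0,4)$. The images are $A_6$ and $\PSL_2(r)$.
Therefore $\PSp_4(q)\cong\Omega_5(q)$ is never a completion.

\section{The groups $G_2(q)$ and $\Omega_7(q)$}\label{seven}
We first show that for $n\ge6$ there is \emph{exactly one} family $X_n$ of type $T_n$
in $\SO_n$. For the last three rows of \eqref{table}, such a family is provided by the
orthogonal sums
$$L(4,0)\oplus K\oplus L(2,0)^l,\qquad L(1,1)\oplus L(2,0)^l,\qquad N\oplus L(2,0)^l.$$
Each has a summand of odd dimension, so is centralized by an element of determinant
$-1$, and its family is $\OO_n$-stable. In the sign group, the $3$-dimensional modules
identify every generator other than $1$ with $\delta$. The remaining relations include
$1$ and $1+\varepsilon_A$ in the first case, $\varepsilon_A$ in the second (where $1$
does not occur), and $1$ and $\varepsilon_B$ in the third. So the sign group is
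trivial, as required. In particular $X_n$ is stable under the Frobenius map of every
orthogonal form over $\mathbb F_q$.

Map $\Gamma$ to the subgroup $\SL_2\circ\SL_2$ of $G_2$, using $U$ on the long root
factor and $U'$ on the short root factor. Then
$$\g=L(2,0)\oplus L(0,2)\oplus L(1,3),$$
and $e(L(1,3))=1$ by \eqref{pairspin}. By Lemma~\ref{test} this homomorphism lies in a
primitive family $Y$. The $7$-dimensional module is $L(1,1)\oplus L(0,2)$, of type
$T_7$, so $Y\subseteq X_7$.

Let $Y'$ be any primitive family for $G_2$ which lies in $X_7$, and consider the
conjugation map
$$\SO_7\times^{G_2}Y'\longrightarrow X_7.$$
By \eqref{dim}, the source has dimension at least $7+15$, and the target has dimension
$22$. As $G_2$ is self-normalizing in $\SO_7$, the fibre over a member of $Y'$ with
dense image in $G_2$ is a single point. So the map is dominant. This has two
consequences.

First, $Y$ is stable under the Frobenius map $F$. For the conjugates of $F(Y)$ cover a
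non-empty $\SO_7$-stable open subset of $X_7$. This subset meets $Y$, so contains a
member $\rho$ of $Y$ with dense image in $G_2$. An element which conjugates $\rho$ into
$F(Y)$ normalizes $G_2$, so lies in $G_2$. Thus $F(Y)=Y$.

Second, every member of $X_7$ fixes a non-zero vector in $\Lambda^3K^7$, since $G_2$
does and the condition is closed. By \eqref{small}, every irreducible homomorphism
$\Gamma\to\SO_7$ belongs to $X_7$. But $\Omega_7(q)$ is irreducible on both $K^7$ and
$\Lambda^3K^7$. Therefore $\Omega_7(q)$ is never a completion.

\section{The other orthogonal groups, and triality}\label{orth}
We show by induction that $X_n$ is primitive for $n=6$ and for $n\ge8$. For an
orthogonal sum $V\oplus V'$ we have
$$\g=\Lambda^2V\oplus\Lambda^2V'\oplus(V\otimes V'),$$
and we apply Lemma~\ref{test} with $W=V\otimes V'$.
\begin{enumerate}
\item For $n=6$ take $V=L(4,0)$ and $V'=K$.
\item For $n=8$ take $V=N$ and $V'=L(2,0)$. Here $W$ is simple because $\Gamma$ maps
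onto $A_6\times\PSL_2(r)$.
\item For $n\ge9$ take $V'=L(2,0)$, and take $V$ in $X_{n-3}$ with dense image in
$\SO_{n-3}$, or in $G_2$ if $n=10$. The kernel of $\Gamma$ on $V'$ has finite index, so
has the same closure on $V$ and is irreducible there. Hence $W$ is simple.
\end{enumerate}
In each case $V\oplus V'$ has type $T_n$, and $\g$ has no trivial composition factor.
Also $e(W)=1$, directly in the first case and by \eqref{pairlin} in the others. This
completes the induction.

For ${}^3D_4(q)$ we need the image $\overline X_8$ of $X_8$ in the adjoint group to be
stable under triality. Let $X'$ be its image under a triality automorphism, so that
$X'$ is primitive and $e(X')=1$. Lift a member of $X'$ with dense image to a map
$\tG\to\SO_8$, with natural module $V$. Then $V$ is simple and $e(\Lambda^2V)=1$.

If $V$ were a spin module, its multiplicities would be even, as $V$ is orthogonal. The
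types $[4,0;0,0]$ and $[0,4;0,0]$ give $e(\Lambda^2V)=-10$, and the types $[2,2;x,y]$
give $e(\Lambda^2V)\le6-3-3=0$. So $V$ is a $\Gamma$-module. The type $(0,2,0;0,0)$
gives $e(\Lambda^2V)=-1$, so by \eqref{small} the type is $(1,1,1;x,y)$.

By \eqref{values}, an element of order $3$ in $A$ has trace $2-3x$. Its centralizer has
root system $A_2$ if $x=1$, and $3A_1$ if $x=0$. The same holds for $B$ and $y$.
Triality preserves the isomorphism types of these root systems, so $V$ has type $T_8$.
Hence $X'=\overline X_8$.

\section{Linear and unitary groups}\label{linear}
Since $A_3=D_3$, we may assume that $n=3$ or $n\ge5$. The homomorphisms
$\Gamma\to\GL_n$ of type $T_n$ form a single family, which is stable under both the
linear and the unitary Frobenius maps. Let $X$ be its image in $G=\PGL_n$. By
\eqref{table},
\begin{equation}\label{gain}
e(X)=e(\Lambda^2V)+e(S^2V)+1>e(\Lambda^2V)\ge0.
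\end{equation}
We suppose that $X$ is not primitive, and use Lemma~\ref{limit} to reach a
contradiction.

If $n=6$ or $n\ge8$, choose $\rho\in X$ with dense image in $\SO_n$. It is irreducible,
so alternative (a) fails. We have $\g=\Lambda^2V\oplus(S^2V/K)$. The first summand is
simple, and is not a composition factor of the second. The second has a unique minimal
submodule, the image of the symmetric matrices of trace zero. This submodule generates
the image of $\mathfrak{sl}_n$, which has codimension at most $1$. So the subalgebra
$\m$ in (b) must be $\Lambda^2V$, contrary to \eqref{gain}.

If $n=3$, $5$ or $7$, we use the subgroup $M$ and the family $Y$ of Lemma~\ref{limit}.
The family $X$ has an irreducible member: $L(2,0)$, $L(4,0)$, or one with dense image in
$G_2$. Irreducibility is an open condition, so $Y$ has an irreducible member too. As
$n$ is prime, Clifford's theorem shows that either $M$ is monomial, or $M^\circ$ is
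simple and irreducible.

Suppose that $M$ is monomial. Then $n=7$, since $S_5$ has no perfect subgroup
containing $S_4$. The law $[u^{7!},v^{7!}]=1$ holds in $M$, and so in the image of
every member of $X$. But it fails in $G_2$.

So $M^\circ$ is simple and irreducible. As $p\ge5$, it is of type $A_1$, or $B_2$ with
$n=5$, or $G_2$ or $B_3$ with $n=7$ (see \cite{Luebeck}). Each of these preserves a
quadratic form, unique up to scalars, so $M=\SO_n$. Lifts to $\GL_n$ are unique, so the
members of $Y$ have type $T_n$. Then $e(Y)=e(\Lambda^2V)<e(X)$, a contradiction.

Thus $X$ is primitive in all cases. In particular there is a module $R_n$ of type $T_n$
on which $\Gamma$ has dense image in $\SL_n$.

\section{Symplectic groups}\label{symp}
We begin with spin modules. For an orthogonal sum of symplectic modules $V\oplus V'$ we
have $\g=S^2V\oplus S^2V'\oplus(V\otimes V')$. We apply Lemma~\ref{test} with
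$W=V\otimes V'$, and compute $e(W)$ from \eqref{pairspin}.
\begin{enumerate}
\item For $\PSp_6$ take $V=L(3,0)$ and $V'=U'$. Then $e(W)=1$, and the sum has type
$[1,2;1,1]$.
\item For $\PSp_8$ take $V$ of type $[1,2;1,1]$ with dense image in $\Sp_6$, and
$V'=U$. Then $e(W)=1$, and the sum has type $[2,2;1,1]$.
\item For $\PSp_{2n}$ with $n\ge5$, take $V$ with dense image in $\Sp_{2n-4}$ from the
family already constructed, and $V'=L(3,0)$. Adding $L(3,0)$ does not change $a+b-x-y$,
so $e(W)$ is $1$ for $n$ odd and $2$ for $n$ even.
\end{enumerate}
As in Section~\ref{orth}, $W$ is simple and $\g$ has no trivial composition factor. So
for every $n\ge3$ we obtain a primitive family. Its type is $[k,k+1;k,k]$ if $n=2k+1$,
and $[k+1,k+1;k,k]$ if $n=2k+2$. Both $\beta$ and $\alpha+\beta$ are relations in the
sign group, so this is the only family of its type. It is therefore $F$-stable if $n$
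is even or $q\equiv\pm1\pmod8$.

For the rest of this section let $n$ be odd and $q\equiv\pm3\pmod8$. Let $Z_n$ be the
family of $R\oplus R^*$ in $G=\Sp_{2n}$, where $R=R_n$. It is the only family of its
type, so is $F$-stable. At the point $R\oplus R^*$ we have
$$\g=(R\otimes R^*)\oplus S^2R\oplus S^2R^*,$$
and the only proper non-zero invariant subspaces of the natural module are $R$ and
$R^*$.

Suppose that $n\ge9$, so that $e(S^2R)\ge1$ and $e(Z_n)>0$ by \eqref{table}. We check
that both alternatives in Lemma~\ref{limit} fail at $R\oplus R^*$. In (a), $\g/\m$ is
$S^2R$ or its dual, so $e(\g/\m)>0$. In (b), note that $S^2R$ and $S^2R^*$ are simple,
and that each occurs just once as a composition factor of $\g$. So $\m$ contains both
or neither. Together they generate $\g$, so $\m\subseteq R\otimes R^*$. If $p\nmid n$,
then $R\otimes R^*$ has one trivial composition factor. If $p\mid n$, it has two, and
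every non-zero submodule contains the scalars. In either case $\g/\m$ has at most one
trivial composition factor, and
$$e(\g/\m)\ge2e(S^2R)-1>0.$$
Hence $Z_n$ is primitive.

Suppose instead that $n=3$, $5$ or $7$, so that $e(S^2R)=0$. Let $P$ be the stabilizer
of $R$, and $Y$ the family of $R\oplus R^*$ in $\Hom(\Gamma,P)$. Then $e(Y)=e(Z_n)$. So
$G\times^PY\to Z_n$ is a proper map between irreducible varieties of the same
dimension. Its fibre over $R\oplus R^*$ has one or two points, so the map is
surjective. Thus every member of $Z_n$ is reducible.

Now assume that $\Gamma$ maps onto $\PSp_{2n}(q)$ for one of these three values of $n$,
and let $E$ be the natural module for $\tG$. It is simple, and is written over
$\mathbb F_q$. If it were a spin module we would have $a=b$, whereas $a+b=n$ is odd. So
$E$ is a $\Gamma$-module. As it is symplectic, its multiplicities are even, and its
type is twice an $n$-dimensional type with $x+y\ge t$. This type is not $T_n$, by the
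previous paragraph. By \eqref{small}, it follows that $n=5$ and that the type is
$(1,1,0;1,0)$ or $(1,1,0;0,1)$. Counting multiplicities then gives
$e(S^2E)=12-6-9=-3$. This contradicts \eqref{pos}, because $S^2E$ is simple. Therefore
$\PSp_6(q)$, $\PSp_{10}(q)$ and $\PSp_{14}(q)$ are not completions when
$q\equiv\pm3\pmod8$.

\section{The large exceptional groups}\label{exc}
In each case we start from an $F$-stable family in an $F$-stable subgroup $H$ of $G$.
The family of $G$ which contains it is then $F$-stable. We apply Lemma~\ref{test} to a
member with dense image in $H$, using the following standard decompositions into
non-trivial simple modules. (In the last two rows $H$ is given up to a central
quotient.)
$$\begin{array}{llll}
G&H&\g&W\\\hline
F_4&\Spin_9&\mathfrak{so}_9\oplus V_{16}&V_{16}\\
E_6&F_4&\mathfrak f_4\oplus V_{26}&V_{26}\\
E_7&\SL_8&\mathfrak{sl}_8\oplus\Lambda^4R_8&\Lambda^4R_8\\
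E_8&\SL_9&\mathfrak{sl}_9\oplus\Lambda^3R_9\oplus\Lambda^3R_9^*&\Lambda^3R_9
\end{array}$$
In the first three rows $W$ is the $(-1)$-eigenspace of an involution. In the last,
$[W,W]=W^*$ and $[W,W^*]=\mathfrak{sl}_9$. So $W$ always generates $\g$. It remains to
specify the families in $H$ and to show that $e(W)>0$.

The family $X_9$ contains $L(4,0)\oplus(U\otimes U)$. This lifts to the map
$\tG\to\Sp_4\times\SL_2\times\SL_2$ given by $L(3,0)$, $U$ and $U$, under which
$$V_{16}=L(3,0)\otimes(U\oplus U).$$
The central involution of $\tG$ acts trivially on this module, which is faithful for
$\Spin_9$. So we have a homomorphism $\Gamma\to\Spin_9$. Its family maps onto $X_9$,
and lifts are unique, so it is $F$-stable and has members with dense image. By
\eqref{pairspin}, $e(V_{16})=2$. This deals with $F_4$.

For $E_6$ we use the family just obtained. On restriction to $\Spin_9$ we have
$V_{26}=K\oplus V_9\oplus V_{16}$, so $e(V_{26})=-1+0+2=1$. The subgroup $F_4$ is the
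centralizer of the graph automorphism, so this deals with both the untwisted and the
twisted Frobenius maps.

For $E_7$ and $E_8$ we use the families of Section~\ref{linear}. The character values
of $R_8$ and $R_9$ are given by \eqref{values}, and determine those of the exterior
powers:
$$\begin{array}{lrrrrr}
&1&2&4&3_A&3_B\\\hline
R_8&8&0&0&-1&2\\
\Lambda^4R_8&70&6&-2&-2&4\\
R_9&9&1&1&0&0\\
\Lambda^3R_9&84&-4&0&3&3
\end{array}$$
By \eqref{char}, $e(\Lambda^4R_8)=e(\Lambda^3R_9)=2$.

\section{Proof of the theorem}
The groups listed in the theorem were excluded in Sections \ref{rigid}, \ref{seven} and
\ref{symp}, and $\PSL_2(r)$ is a completion by Section~\ref{rigid}. There are no Suzuki
or Ree groups in characteristic at least $5$. For every remaining group $S=(G^F)'$ we
have found an $F$-stable primitive family:
\begin{itemize}
\item for $G_2(q)$, in Section~\ref{seven};
\item for the orthogonal groups, $\PSL_4(q)$, $\PSU_4(q)$ and ${}^3D_4(q)$, in
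Section~\ref{orth};
\item for the other linear and unitary groups, in Section~\ref{linear};
\item for the symplectic groups, in Section~\ref{symp};
\item for $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$, in
Section~\ref{exc}.
\end{itemize}
There are only finitely many root systems of rank $\ell$, so Lemma~\ref{finite}
supplies the constant $q_0(\ell)$. \qed

In particular, all but finitely many of the exceptional groups of Lie type in
characteristic at least $5$ act edge-transitively on a connected cubic graph with
vertex stabilizers $S_4$, namely the graph of cosets of $A$ and $B$.

\end{document}
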